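\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The Adolphson-Sperber congruence]{An elementary proof of the \\ Adolphson-Sperber congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Adolphson and Sperber extended the Hasse-Witt congruence for the zeta function of a projective hypersurface to hypersurfaces of low degree, using Dwork's $p$-adic theory. We prove their theorem with polynomials and finite matrices. The generalized Hasse-Witt matrix appears as the leading term of one binomial expansion. The proof covers all primes, all finite fields, and arbitrary singularities.
\end{abstract}
\maketitle

\section{Introduction}

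Fix a prime $p$, a power $q=p^a$, and integers $n\geq 1$ and $d\geq 2$. Consider a nonzero form of degree $d$,
\[ f_\lambda(x) = \sum_{j=1}^N \lambda_j x^{{\bf a}_j}\in {\mathbb F}_q[x_0,\dots,x_n], \]
and the hypersurface $X_\lambda$ that it cuts out in ${\mathbb P}^n$. Define $P_\lambda(t)$ by
\begin{equation}\label{zeta}
Z(X_\lambda/{\mathbb F}_q,t) = \frac{P_\lambda(t)^{(-1)^n}}{(1-t)(1-qt)\cdots(1-q^{n-1}t)}.
\end{equation}
The zeta function is rational (Dwork \cite{D}), so $P_\lambda=Q_\lambda/R_\lambda$ for coprime polynomials $Q_\lambda,R_\lambda\in 1+t{\mathbb Z}[t]$. Put
\[ \mu=\bigg\lceil\frac{n+1}{d}\bigg\rceil-1=\bigg\lfloor\frac{n}{d}\bigg\rfloor. \]
A theorem of Ax \cite{A} says that the series $P_\lambda(q^{-\mu}t)$ has integer coefficients. Adolphson and Sperber \cite{AS} determined it modulo $p$ in terms of the following matrix.

For a vector $u$ with entries in ${\mathbb N}=\{0,1,2,\dots\}$, write $|u|$ for the sum of the entries. Let $U_{\min}$ consist of those $u\in{\mathbb N}^{n+1}$ that have $|u|=d(\mu+1)$ and no zero entry. The matrix $A(\Lambda)=[A_{uv}(\Lambda)]_{u,v\in U_{\min}}$ is given by
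\begin{equation}\label{defA}
A_{uv}(\Lambda) = (-1)^{\mu+1}\sum_{\substack{\nu\in{\mathbb N}^N\\ \sum_j \nu_j{\bf a}_j = pu-v}} \frac{\Lambda_1^{\nu_1}\cdots\Lambda_N^{\nu_N}}{\nu_1!\cdots\nu_N!}.
\end{equation}
(The vectors in \cite{AS} carry one more coordinate. It records the condition $|\nu|=(p-1)(\mu+1)$, which follows here by comparing degrees.)

\begin{lemma}[{\cite[Lemma 1.3]{AS}}]\label{integral}
The polynomials $A_{uv}(\Lambda)$ have $p$-integral coefficients.
\end{lemma}

Thus $A(\Lambda)$ has a reduction $\bar{A}(\Lambda)$ with entries in ${\mathbb F}_p[\Lambda]$. The purpose of this note is to give an elementary proof of the main theorem of \cite{AS}.

\begin{theorem}[{\cite[Theorem 1.4]{AS}}]\label{main}
Suppose that $d\nmid n$. Then $Q_\lambda(q^{-\mu}t)$ and $R_\lambda(q^{-\mu}t)$ lie in $1+t{\mathbb Z}[t]$ and satisfy $R_\lambda(q^{-\mu}t)\equiv 1\pmod{q}$ and
\[ Q_\lambda(q^{-\mu}t) \equiv \det\big(1-t\bar{A}(\lambda^{p^{a-1}})\cdots\bar{A}(\lambda^{p})\bar{A}(\lambda)\big)\pmod{p}. \]
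\end{theorem}

For $\mu=0$ the matrix $\bar{A}(\lambda)$ is the Hasse-Witt matrix, and the congruence modulo $p$ goes back to Katz \cite{K}. The proof in \cite{AS}, which is the only earlier one we know for general $\mu$, starts from a form of Dwork's trace formula established in \cite{AS2}. It uses a splitting function over a ramified extension of ${\mathbb Q}_p$, Serre's determinants of operators on $p$-adic Banach spaces, and estimates for the entries of the infinite matrix of the $q$-th power Frobenius. None of these is needed below, nor is Ax's theorem. The only result we quote is the rationality of the zeta function, without which $Q_\lambda$ and $R_\lambda$ would not be defined.

We lift $f_\lambda$ to a form $F$ in characteristic zero and count points by summing a high power of $F$, as Wan \cite{W1} did in his elementary approach to Ax's theorem. In Section~3 this expresses $P_\lambda$ through the characteristic polynomials of an operator $T$ on forms of a fixed degree $dM$. Formulas of this type for hypersurfaces in a torus are due to Wan \cite[Theorem~5.2]{W2} and Harvey \cite[Section~3]{H}, and we follow Harvey's derivation. In Section~4 we apply $T$ to the forms $hF^{M-k}/(M-k)!$ and expand by the binomial theorem. This is a polynomial version of the calculation by which Beukers and Vlasenko \cite[Section~3]{BV} define, for odd $p$, the Cartier operator on the functions $(k-1)!\,h/F^k$. What we add is a sharper bound for the denominators in the expansion (Corollary~\ref{denom}), valid for every $p$, and the identification of its leading term with~$A$. Theorem~\ref{main} is deduced in Section~5, and the companion result \cite[Theorem~6.2]{AS} for $d\,|\,n$ in Section~6.

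\section{Proof of Lemma \ref{integral}}

Let $S=\{0,\dots,n\}$. For $I\subseteq S$ put $m_I=\lceil |I|/d\rceil$, so that $m_S=\mu+1$. The next lemma extends the argument of \cite[Lemma~2.1]{AS}.

\begin{lemma}\label{count}
Let $u,v,{\bf b}_1,\dots,{\bf b}_J\in{\mathbb N}^{n+1}$ and $e,l\in{\mathbb N}$, with $|u|=dl$, $|{\bf b}_j|=de$ for all $j$, and $v_i>0$ for $i\in I$. If $v+\sum_j\nu_j{\bf b}_j=pu$ for some $\nu\in{\mathbb N}^J$, then
\[ e\sum_j\lfloor\nu_j/p\rfloor\leq l-m_I. \]
\end{lemma}

\begin{proof}
The integer vector $w=u-\sum_j\lfloor\nu_j/p\rfloor{\bf b}_j$ satisfies $pw_i\geq v_i$ for all $i$. Its entries are therefore nonnegative, and positive for $i\in I$. Hence $|I|\leq|w|=d\big(l-e\sum_j\lfloor\nu_j/p\rfloor\big)$.
\end{proof}

For nonempty $I$, let $U^I_{\min}$ be the set of $u\in{\mathbb N}^{n+1}$ with $|u|=dm_I$ and $u_i>0$ for $i\in I$. Define $A^I(\Lambda)$ by formula \eqref{defA}, with $u,v\in U^I_{\min}$ and with the sign $(-1)^{m_I}$. Lemma~\ref{count} with $e=1$ and $l=m_I$ shows that each $\nu_j$ occurring in $A^I(\Lambda)$ is less than $p$, so $A^I(\Lambda)$ is $p$-integral. Since $A^S=A$, this proves Lemma~\ref{integral}. We abbreviate
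\[ \Delta_I(t)=\det\big(1-t\bar{A}^I(\lambda^{p^{a-1}})\cdots\bar{A}^I(\lambda^{p})\bar{A}^I(\lambda)\big). \]

We also need the case $e=p$, which is best stated in terms of polynomials. Let $K$ be the unramified extension of ${\mathbb Q}_p$ of degree $a$, with ring of integers $W$ and Frobenius automorphism $\sigma$. On $K[x]=K[x_0,\dots,x_n]$ define
\[ \varphi\Big(\sum_w c_wx^w\Big)=\sum_w\sigma(c_w)x^{pw},\qquad \psi\Big(\sum_w c_wx^w\Big)=\sum_w\sigma^{-1}(c_{pw})x^w. \]
Then $\varphi$ is a ring homomorphism, $\varphi(g)\equiv g^p\pmod{p}$ for $g\in W[x]$, and
\begin{equation}\label{proj}
\psi\big(\varphi(g)h\big)=g\,\psi(h).
\end{equation}
Let $V^I_k$ be the $W$-module of forms of degree $dk$ in $W[x]$ that are divisible by $\prod_{i\in I}x_i$. We have $\psi(V^I_{pk})\subseteq V^I_k$, and $V^I_k=0$ for $k<m_I$. Write $g^{[r]}=g^r/r!$.

\begin{corollary}\label{denom}
Let $G\in W[x]$ be a form of degree $pd$, let $0\leq r\leq l$, and let $g\in V^I_{p(l-r)}$. Then $\psi(gG^{[r]})=0$ if $l<m_I$, and
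\[ (l-m_I)!\,\psi(gG^{[r]})\in V^I_l\quad\text{if $l\geq m_I$.} \]
\end{corollary}

\begin{proof}
The first claim holds because $V^I_l=0$. For the second, write $G=\sum_jG_jx^{{\bf b}_j}$, so that $G^{[r]}=\sum_{|\nu|=r}\prod_j(G_jx^{{\bf b}_j})^{\nu_j}/\nu_j!$. If the term indexed by $\nu$ contributes to $\psi(gG^{[r]})$, then $\sum_jp\lfloor\nu_j/p\rfloor\leq l-m_I$ by Lemma~\ref{count}. So $(l-m_I)!$ is divisible by $\prod_j(p\lfloor\nu_j/p\rfloor)!$, which has the same $p$-adic valuation as $\prod_j\nu_j!$.
\end{proof}

\section{The zeta function}

Choose any liftings $\hat{\lambda}_j\in W$ of the $\lambda_j$ and put $F=\sum_j\hat{\lambda}_jx^{{\bf a}_j}$. Let $M$ be a power of $p$ with $M\geq\mu+1$, and define
\[ T(h)=\psi\big(F^{(p-1)M}h\big). \]
This operator is $\sigma^{-1}$-linear and preserves each $V^I_M$, so $T^a$ is a $W$-linear endomorphism of $V^I_M$. All limits below are $p$-adic and are taken as $M\to\infty$ through powers of $p$. For power series they are taken coefficient by coefficient.

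\begin{proposition}\label{trace}
The quotient $P_\lambda(t)/P_\lambda(qt)$ is equal to
\[ \bigg(\frac{1-q^{n+1}t}{1-q^nt}\bigg)^{(-1)^n}\lim_{M}\prod_{I\subseteq S}\det\big(1-q^{n+1-|I|}tT^a\mid V^I_M\big)^{(-1)^{n+1-|I|}}. \]
\end{proposition}

\begin{proof}
Fix $r\geq1$. By \eqref{proj} we have $T^{ar}(h)=\psi^{ar}(H^Mh)$, where
\[ H=\prod_{i=0}^{ar-1}\varphi^i(F)^{p-1}\equiv F^{q^r-1}\pmod{p}. \]
In the basis of monomials $x^u$, $|u|=dM$, the diagonal entry of $T^{ar}$ at $x^u$ is thus the coefficient $b_u$ of $x^{(q^r-1)u}$ in $H^M$.

Let $\Sigma$ be the set of roots of $z^{q^r}=z$ in $\overline{\mathbb Q}_p$, which reduces bijectively onto ${\mathbb F}_{q^r}$. The sum $\sum_{z\in\Sigma}z^w$ is $q^r$ for $w=0$, is $q^r-1$ when $w$ is a positive multiple of $q^r-1$, and is zero for all other $w\in{\mathbb N}$. Therefore
\begin{align*}
\sum_{z\in\Sigma^{n+1}}H(z)^M&=\sum_{|u|=dM}b_u\prod_{i=0}^n\big(q^r-\min(u_i,1)\big)\\
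&=\sum_{I\subseteq S}(-1)^{|I|}q^{r(n+1-|I|)}\,{\rm Tr}(T^{ar}\mid V^I_M).
\end{align*}
Now $H(z)^M$ tends to $0$ if $f_\lambda$ vanishes at the reduction of $z$, and to $1$ otherwise. Write $P_\lambda(t)=\exp(-\sum_{r\geq1}s_rt^r/r)$. By \eqref{zeta}, the left-hand side tends to
\[ q^{r(n+1)}-1-(q^r-1)\,|X_\lambda({\mathbb F}_{q^r})|=q^{r(n+1)}-q^{rn}+(-1)^n(q^r-1)s_r. \]
Hence
\[ (1-q^r)s_r=(-1)^n(q^{r(n+1)}-q^{rn})+\lim_M\sum_{I\subseteq S}(-q^r)^{n+1-|I|}\,{\rm Tr}(T^{ar}\mid V^I_M). \]
Multiply by $-t^r/r$, sum over $r$, and exponentiate. The limit commutes with the exponential, because each coefficient of the exponential of a series is a polynomial in finitely many coefficients of that series.
\end{proof}

\section{The action of $T$ on $V^I_M$}

In this section $I$ is a fixed nonempty subset of $S$, and we write $m=m_I$ and $V_k=V^I_k$. We study $T$ on the lattice
\[ L=\sum_{k=m}^MF^{[M-k]}V_k\subseteq K\otimes_WV_M. \]

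For nonzero rational numbers, let $\alpha\sim\beta$ mean that $\alpha/\beta\in1+p{\mathbb Z}_p$. If $j\geq0$ and $0\leq\rho<p$, Wilson's theorem gives
\begin{equation}\label{wilson}
\frac{(pj+\rho)!}{j!}\sim(-p)^j\rho!\qquad\text{and}\qquad\rho!\,(p-1-\rho)!\sim(-1)^{\rho+1}.
\end{equation}

\begin{proposition}\label{key}
The operator $p^{1-m}T$ maps $L$ into $F^{[M-m]}V_m+pL$. For $h\in V_m$,
\[ p^{1-m}T\big(F^{[M-m]}h\big)\equiv(-1)^mF^{[M-m]}\,\psi\big(hF^{[(p-1)m]}\big)\pmod{pL}. \]
\end{proposition}

\begin{proof}
Write $F^p=\varphi(F)+pG$, where $G\in W[x]$ is a form of degree $pd$. Let $h\in V_k$ with $m\leq k\leq M$, and write $k=pc-\rho$ with $0\leq\rho<p$. Then
\[ F^{(p-1)M}F^{[M-k]}=\beta F^\rho\big(\varphi(F)+pG\big)^{[M-c]},\qquad\beta=\frac{(M-c)!}{(M-k)!}. \]
The binomial theorem and \eqref{proj} give
\begin{equation}\label{expand}
T\big(F^{[M-k]}h\big)=\sum_{l=c}^MF^{[M-l]}h_l,\qquad h_l=\beta p^{l-c}\,\psi\big(hF^\rho G^{[l-c]}\big).
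\end{equation}
Since $M$ is a power of $p$, we have $M-i\sim-i$ for $0<i<M$. Applying \eqref{wilson} to $k-1=p(c-1)+(p-1-\rho)$, and noting that $(-1)^{k-c+\rho}=(-1)^{(p-1)c}\sim1$, we find
\begin{equation}\label{beta}
\beta=\prod_{i=c}^{k-1}(M-i)\sim(-1)^{k-c}\frac{(k-1)!}{(c-1)!}\sim-\frac{(-p)^{c-1}}{\rho!}.
\end{equation}
Corollary~\ref{denom} now shows that $h_l=0$ for $l<m$ and that
\[ h_l\in\frac{p^{l-1}}{(l-m)!}V_l\quad\text{for $l\geq m$.} \]
As $p^j/j!\in p{\mathbb Z}_p$ for $j\geq1$, the term of \eqref{expand} with $l=m$, if present, lies in $p^{m-1}F^{[M-m]}V_m$, and all later terms lie in $p^mL$. This is the first assertion.

For the second, take $k=m$ and consider $h_m=\beta\psi\big(hF^\rho(pG)^{[m-c]}\big)$. Here $pG=F^p-\varphi(F)$ may be replaced by $F^p$, since by \eqref{proj} the multiples of $\varphi(F)$ contribute an element of $K\otimes_W FV_{m-1}=0$. As $p(m-c)+\rho=(p-1)m$, we obtain
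\[ h_m=\beta\,\frac{((p-1)m)!}{(m-c)!}\,\psi\big(hF^{[(p-1)m]}\big). \]
By \eqref{wilson} and \eqref{beta}, the constant in front is $\sim-(-p)^{m-1}=(-1)^mp^{m-1}$.
\end{proof}

\begin{corollary}\label{det}
Let $D_I(t)=\det(1-q^{1-m}tT^a\mid V^I_M)$ and $\eta_I=|U^I_{\min}|$. Then
\[ D_I(t)\in1+tW[t],\qquad D_I(t)\equiv\Delta_I(t)\pmod{p},\qquad q^{\eta_I}D_I(t)\in W[qt]. \]
\end{corollary}

\begin{proof}
Multiplication by $F$ is injective modulo $p$, so we can write $V_k=FV_{k-1}\oplus Y_k$, with $Y_m=V_m$. Since $F\cdot F^{[j]}=(j+1)F^{[j+1]}$, it follows that $L=\bigoplus_{k=m}^MF^{[M-k]}Y_k$. Hence $L$ has a basis that begins with the $\eta_I$ elements $F^{[M-m]}x^u$, $u\in U^I_{\min}$.

In this basis $p^{1-m}T$ acts on column vectors by $\xi\mapsto\sigma^{-1}(C\xi)$ for some matrix $C$. By the multinomial theorem, $A^I_{uv}(\hat{\lambda})$ is the coefficient of $x^{pu-v}$ in $(-1)^mF^{[(p-1)m]}$. So Proposition~\ref{key} says that $C$ has entries in $W$ and
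\[ C\equiv\begin{pmatrix}\bar{A}^I(\lambda)&*\\0&0\end{pmatrix}\pmod{p}. \]
The matrix of $q^{1-m}T^a$ is $\sigma^{a-1}(C)\cdots\sigma(C)C$, which gives the first two assertions. For $r\geq\eta_I$, every $r\times r$ minor of $\sigma^i(C)$ has at least $r-\eta_I$ rows divisible by $p$. By the Cauchy-Binet formula, every $r\times r$ minor of the product is divisible by $q^{r-\eta_I}$, and hence so is the coefficient of $t^r$ in $D_I(t)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $P(t)$, $Q(t)$, $R(t)$ stand for $P_\lambda(q^{-\mu}t)$, $Q_\lambda(q^{-\mu}t)$, $R_\lambda(q^{-\mu}t)$, and let $\Gamma$ be the multiplicative group $1+qtW[[qt]]$. Replace $t$ by $q^{-\mu}t$ in Proposition~\ref{trace}. Since $n>\mu$, the factor in front of the limit and the factor for $I=\emptyset$ lie in $\Gamma$. The determinant for a nonempty $I$ becomes $D_I(q^{e_I}t)$, where
\begin{equation}\label{eI}
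e_I=n-|I|+\big\lceil|I|/d\big\rceil-\mu,
\end{equation}
and by Corollary~\ref{det} it lies in $\Gamma$ if $e_I\geq1$. Now $e_I$ is a nonincreasing function of $|I|$. It equals $0$ for $I=S$ and, because $d\nmid n$, it equals $1$ for $|I|=n$. Thus
\[ P(t)=P(qt)\lim_MD_S(t)E(t), \]
where $D_S$ and $E$ depend on $M$, and $E\in\Gamma$.

Write $P(t)=\sum_rc_rt^r$. For $r\geq1$ this equation expresses $(1-q^r)c_r$ as a $W$-linear combination of $c_0,\dots,c_{r-1}$. So all $c_r$ lie in $W$, that is, $P(qt)\in\Gamma$. The conclusions of Corollary~\ref{det} do not depend on $M$, and they persist, for power series, under multiplication by $\Gamma$ and under limits. Therefore
\begin{equation}\label{final}
P(t)\equiv\Delta_S(t)\pmod{p}\qquad\text{and}\qquad q^{\eta_S}P(t)\in W[[qt]].
\end{equation}

In particular, $P(t)$ converges at every $t\in\overline{\mathbb Q}_p$ with $|qt|_p<1$. A zero of $R$ in this disk would be a zero of $Q=PR$, which is impossible since $Q$ and $R$ are coprime. So every reciprocal root $\alpha$ of $R$ has $|\alpha|_p\leq|q|_p$, and $R\in\Gamma$. It follows that $R\equiv1\pmod{q}$ and that $Q=PR\equiv\Delta_S\pmod{p}$. Finally, the coefficients of $Q$ and $R$ lie in ${\mathbb Z}[1/p]\cap W={\mathbb Z}$. This proves Theorem~\ref{main}.

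The argument gives the stronger statement $R_\lambda(q^{-\mu-1}t)\in1+t{\mathbb Z}[t]$, which is also implicit in \cite[Proposition~4.6]{AS}. For earlier results on this extra divisibility of poles, see Wan \cite{W3} and Esnault and Katz \cite[Theorem~4.1]{EK}.

\section{The case $d\,|\,n$}

When $d$ divides $n$, the exponent \eqref{eI} is $0$ for $|I|\geq n$ and, since $d\geq2$, is at least $1$ for $|I|<n$. The first paragraph of Section~5 now yields
\[ P(t)=P(qt)\lim_M\frac{D_S(t)E(t)}{\prod_{i=0}^nD_{S\setminus\{i\}}(t)},\qquad E\in\Gamma. \]
As before $P(qt)\in\Gamma$, and Corollary~\ref{det} gives the remaining congruence.

\begin{theorem}[{\cite[Theorem 6.2]{AS}}]
For $d\,|\,n$ one has
\[ P_\lambda(q^{-\mu}t)\equiv\frac{\Delta_S(t)}{\prod_{i=0}^n\Delta_{S\setminus\{i\}}(t)}\pmod{p}. \]
\end{theorem}

Each $U^{S\setminus\{i\}}_{\min}$ has one element in this case, so the factors of the denominator have degree at most one.

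\end{document}
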